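\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Jac}{\operatorname{Jac}}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\title[The square-root law for singularities]{A short proof of the square-root law for real polynomial singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
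Let $W\subset J^r(S^m,\R^k)$ be a closed intrinsic semialgebraic set of codimension $1\le l\le m$, and let $\psi_d\colon S^m\to\R^k$ be a Kostlan map of degree $d$. Lerario and Stecconi proved that the expected total Betti number of $(j^r\psi_d)^{-1}(W)$ is $\Theta(d^{m/2})$. We give a short proof which needs no stratified Morse theory, no h-principle and no Kac--Rice theorem. The upper bound comes from the classical Morse inequalities and the area formula. The lower bound comes from interpolation at two points and a cutoff function.

The proof also gives the order of each Betti number of degree less than $m-l$. In degree $m-l$ we show that the same law holds unless the Betti number vanishes almost surely, and that this exception does occur.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Pol_d$ be the space of maps $\psi\colon S^m\to\R^k$ whose components are restrictions of homogeneous polynomials of degree $d$. A semialgebraic subset $W$ of the jet space $J^r=J^r(S^m,\R^k)$ assigns to each such map a \emph{singularity}
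\[
Z_W(\psi)=\{x\in S^m : j^r_x\psi\in W\}.
\]
Zero sets, critical sets and sets of cusps all have this form. We write $b_i$ for the Betti numbers over a fixed field and $b$ for their sum.

Lerario and Stecconi \cite{LS} answered two questions about $b(Z_W(\psi))$.

(1) How large can it be? For generic $\psi$ it is $O(d^m)$.

(2) How large is it on average? Under natural assumptions on $W$, its order is exactly $d^{m/2}$.

The second answer is their \emph{generalized square-root law}. The purpose of this paper is to give a simpler proof of it.\footnote{Statements of \cite{LS} are numbered as in the arXiv version.}

\subsection{Morse inequalities, transverse jets and barriers}
Two deterministic problems stand between the classical case of zero sets and the general law.

The first is that $Z_W(\psi)$ need not be a manifold. In \cite{LS} this is handled by a quantitative version of stratified Morse theory, which requires a uniform bound on the normal Morse data. We choose instead a polynomial $g$ vanishing on the singular part of $W$, and use a perturbation of $1/g^2$ as a Morse function on the rest. The singular points are then at infinity, so classical Morse theory applies. What was removed has smaller dimension and is treated by induction (Proposition \ref{prop:morse}).

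The second is to exhibit one map whose singularity has nontrivial topology in a stable way. Even a single transverse intersection is not obvious, because most sections of $J^r$ are not jets of maps. In \cite{LS} this is solved by the Holonomic Approximation Theorem, together with a semicontinuity theorem for Betti numbers under $\Cc^0$ perturbations. We obtain a transverse intersection from the fact that the jets of a polynomial at two distinct points can be prescribed independently (Lemma \ref{lem:hit}). A cutoff function then produces the homology (Proposition \ref{prop:barrier}).

For comparison with the random case, we also record that the answer to (1) needs no genericity, as was anticipated in \cite{LS}. This follows quickly from a bound of Gabrielov and Vorobjov, and is not used in the other proofs.

\begin{thm}\label{thm:max}
For every semialgebraic $W\subset J^r$ there is $C>0$ such that $b(Z_W(\psi))\le Cd^m$ for all $d\ge1$ and all $\psi\in\Pol_d$.
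\end{thm}

\subsection{Kostlan maps and the square-root law}
The \emph{Kostlan map} of degree $d$ is the random element of $\Pol_d$ given by
\[
\psi_d(x)=\sum_{|\alpha|=d}\Big(\frac{d!}{\alpha_0!\cdots\alpha_m!}\Big)^{1/2}\xi_\alpha\,x^\alpha,
\]
where the $\xi_\alpha$ are independent standard Gaussian vectors in $\R^k$. Each component has covariance $\langle x,y\rangle^d$, so the law of $\psi_d$ is invariant under $O(m+1)$. Square-root laws for the number of zeros go back to Edelman, Kostlan, Shub and Smale \cite{EK,SS}. For the Betti numbers of zero sets they are due to Gayet and Welschinger \cite{GW1,GW2}.

Let $\D\subset\R^m$ be the closed unit disk. Following \cite{LS}, we call $W\subset J^r$ \emph{intrinsic} if there is a set $W_0\subset J^r(\D,\R^k)$, its \emph{model}, such that
\begin{equation}\label{eq:intrinsic}
j^r_{\varphi(u)}f\in W\iff j^r_u(f\circ\varphi)\in W_0
\end{equation}
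for every smooth embedding $\varphi\colon\D\to S^m$, every $u\in\D$ and every smooth $f$. The next statement contains \cite[Theorem 3]{LS}.

\begin{thm}[Generalized square-root law]\label{thm:main}
Let $W\subset J^r$ be a closed intrinsic semialgebraic set of codimension $l$, with\footnote{If $l>m$, then $Z_W(\psi_d)$ is almost surely empty for $d\ge r$.} $1\le l\le m$. Then, as $d\to\infty$,
\[
\E\, b(Z_W(\psi_d))=\Theta(d^{m/2}).
\]
Moreover $\E\, b_i(Z_W(\psi_d))=\Theta(d^{m/2})$ for $i=0$ and for $0<i<m-l$.
\end{thm}

The upper bound will be proved for all closed semialgebraic $W$, intrinsic or not.

\begin{remark}
Two refinements are stated in \cite[Theorems 27 and 29]{LS}: the leading term when $l=m$, and the estimate for $b_{m-l}$. We recover the first in the Appendix. The second is false in the stated generality when $l<m$ (Example \ref{ex:top}). We prove it for every $W$ for which it is true (Proposition \ref{prop:top}).
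\end{remark}

\begin{remark}
We keep the outline of \cite{GW1,GW2,LS}: count critical points for the upper bound, and apply the barrier method of Nazarov and Sodin \cite{NS} on disks of radius $d^{-1/2}$ for the lower bound. The description of critical points by $(r+1)$-jets and the series \eqref{eq:Y} appear in \cite{LS}. Bounding Betti numbers piece by piece through Borel--Moore homology, or equivalently through compact supports, is a known device; see \cite{Ze} and its references. Proposition \ref{prop:count} is a direct substitute for the Kac--Rice formula for submanifolds developed by Stecconi \cite{St}, and it rests on the same principles: change of variables and control of volume growth. For analytic submanifolds, Lemma \ref{lem:hit} can also be deduced from a finer theorem of Bernard and Mandorino \cite[Theorem 7]{BM}, whose proof is different and considerably longer.

Among related results, \cite{BKL} shows that a Kostlan singularity is with high probability isotopic to one of degree $O(\sqrt{d\log d})$, and \cite{BLT} gives a bound $O(d^m)$ for zero sets on compact regular algebraic manifolds of dimension $m$.
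\end{remark}

\subsection{Structure of the paper}
Section \ref{sec:det} is deterministic. It contains the Morse inequality, the construction of barriers and the proof of Theorem \ref{thm:max}. Section \ref{sec:random} contains the two probabilistic estimates and the proof of Theorem \ref{thm:main}. The Appendix treats the refinements.

\section{Morse inequalities, transverse jets and barriers}\label{sec:det}

We regard $J^s$ as a smooth real algebraic subset of a Euclidean space. The notation $Z_A(f)$ is used for any set $A$ of jets, over $S^m$ or over $\D$. We use the basic properties of semialgebraic sets and of their dimension \cite[Chapters 2 and 9]{BCR}. In particular, by Hardt's triviality theorem, the Betti numbers and cardinalities below are measurable functions on $\Pol_d$.

In a chart $u\mapsto(1,u)/\sqrt{1+|u|^2}$, an element of $\Pol_d$ is a fixed positive function times an arbitrary polynomial map of degree at most $d$. So $(x,\psi)\mapsto j^r_x\psi$ is a submersion when $d\ge r$, and parametric transversality \cite[Chapter 2]{GP} gives the following.
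\begin{itemize}
\item[(T)] If $S\subset J^r$ is a submanifold and $d\ge r$, then $j^r\psi\pitchfork S$ for almost every $\psi\in\Pol_d$.
\end{itemize}

\subsection{Classical Morse theory on the smooth part}

\begin{lemma}\label{lem:smooth}
Let $W\subset\R^p$ be a nonempty semialgebraic set of dimension $e$. There is a polynomial $g$ such that $W\cap\{g\ne0\}$ is a smooth manifold of dimension $e$ and $W\cap\{g=0\}$ has dimension less than $e$.
\end{lemma}

\begin{proof}
Partition $W$ into finitely many smooth semialgebraic manifolds $P$. The pieces of dimension less than $e$, together with all the frontiers $\overline P\setminus P$, form a set of dimension less than $e$. Its Zariski closure has the same dimension and is the zero set of one polynomial $g$. Near any of its points where $g\neq0$, the set $W$ coincides with a single piece of dimension $e$.
\end{proof}

\begin{prop}\label{prop:morse}
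Let $W\subset J^r$ be nonempty, closed and semialgebraic. There are a closed semialgebraic set $W'\subset W$ of smaller dimension and a semialgebraic set $A\subset J^{r+1}$ of codimension at least $m$ such that, for every $d\ge r$ and almost every $\psi\in\Pol_d$,
\[
b(Z_W(\psi))\le b(Z_{W'}(\psi))+\#Z_A(\psi).
\]
\end{prop}

\begin{proof}
Take $g$ from Lemma \ref{lem:smooth}. Put $W'=W\cap\{g=0\}$ and $S=W\setminus W'$, and let $l$ be the codimension of $S$. If $l>m$, then $A=\emptyset$ works by (T). So assume $l\le m$.

\emph{1. The inequality.} Suppose that $j^r\psi\pitchfork S$, and write $Z=Z_W(\psi)$ and $Z'=Z_{W'}(\psi)$. Then $M=Z\setminus Z'$ is a submanifold of $S^m$ of dimension $m-l$. For $a\in\R^{m+1}$ define
\[
h_a\colon M\to\R,\qquad h_a(x)=g(j^r_x\psi)^{-2}+\langle a,x\rangle.
\]
Since $Z$ is compact and $h_a$ tends to $+\infty$ near $Z'$, the sets $M_c=\{h_a\le c\}$ are compact. By Sard's theorem $h_a$ is a Morse function for almost every $a$ \cite[Chapter 1, \S7]{GP}.

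Suppose that $h_a$ is Morse, with $\nu<\infty$ critical points, and take $c$ above all critical values. Then $M$ is $M_c$ with an open collar attached. As $(Z,Z')$ is a compact triangulable pair,
\[
H^*(Z,Z')\cong H^*_{\mathrm{cpt}}(M)\cong H^*(M_c,\partial M_c),
\]
where the middle term is cohomology with compact supports. Morse theory for $-h_a$ builds $M_c$ from $\partial M_c$, up to homotopy, by attaching $\nu$ cells \cite[\S3]{Mi}. The exact sequence of $(Z,Z')$ now gives
\begin{equation}\label{eq:morse}
b(Z)\le b(Z')+\#\mathrm{Crit}(h_a).
\end{equation}
This is trivially true also when $\nu=\infty$.

\emph{2. The set $A$.} A jet $j^{r+1}_xf$ determines $j^r_xf$ and the differential $F$ of $j^rf$ at $x$. Let $\hat A\subset J^{r+1}\times\R^{m+1}$ consist of the pairs $(j^{r+1}_xf,a)$ such that $j^rf$ meets $S$ transversally at $x$ and
\[
\langle a,v\rangle=-\mathrm{d}(g^{-2})(Fv)\quad\text{for all }v\in F^{-1}(T_{j^r_xf}S).
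\]
This set is semialgebraic and does not depend on $d$. Denote by $A_a\subset J^{r+1}$ its slice at $a$. In the situation of Step 1 we have $\mathrm{Crit}(h_a)=Z_{A_a}(\psi)$.

The jets lying over $S$ have codimension $l$ in $J^{r+1}$. For each transverse one, the admissible vectors $a$ form an affine subspace of codimension $m-l$. Hence $\hat A$ has codimension at least $m$, and so does $A_a$ for almost every $a$.

By (T) and Fubini's theorem, almost every $a$ also has the following property: for every $d\ge r$ and almost every $\psi\in\Pol_d$, we have $j^r\psi\pitchfork S$ and $h_a$ is Morse. Fix an $a$ with both properties and put $A=A_a$. The claim is then \eqref{eq:morse}.
\end{proof}

\subsection{Transverse jets and barriers}

\begin{lemma}\label{lem:hit}
Let $S\subset J^r(\R^m,\R^k)$ be a nonempty smooth submanifold of codimension $l\le m$. Then there is a polynomial map $f$ whose $r$-jet meets $S$ and is transverse to it.
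\end{lemma}

\begin{proof}
Let $V$ be the space of polynomial maps $\R^m\to\R^k$ of degree at most $2r+1$, and let $V_x=\{f\in V: j^r_xf=0\}$. Then
\begin{equation}\label{eq:hermite}
V_x+V_{x'}=V\qquad\text{if }x\ne x'.
\end{equation}
Indeed, take barycentric coordinates $\lambda_0,\dots,\lambda_m$ for a simplex whose first two vertices are $x$ and $x'$. The monomials of degree $2r+1$ in the $\lambda_j$ span the polynomials of degree at most $2r+1$. In each of them $\lambda_0$ or $\lambda_1$ has exponent at most $r$, so the monomial vanishes to order at least $r+1$ at $x$ or at $x'$.

The map $(x,f)\mapsto j^r_xf$ is a surjective submersion on $\R^m\times V$. Therefore
\[
I=\{(x,f)\in\R^m\times V: j^r_xf\in S\}
\]
is a nonempty manifold of dimension $\dim V+m-l\ge\dim V$. Apply the constant rank theorem to the projection $I\to V$, near a point where its rank is maximal. We get a nonempty open set $I_0\subset I$ which projects submersively onto a submanifold $Q\subset V$. If $(x,f)\in I_0$, then $I$ contains $\{x\}\times(f+V_x)$, and hence $V_x\subset T_fQ$.

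Suppose that $\dim Q<\dim V$. The fibers of $I_0\to Q$ then have positive dimension, so one of them contains two points $(x,f)\ne(x',f)$. By \eqref{eq:hermite} we get $T_fQ=V$, a contradiction.

Thus $Q$ is open in $V$. The jet of every $f\in Q$ meets $S$, and by parametric transversality almost all of these jets are transverse to $S$.
\end{proof}

Let $W$ be as in Theorem \ref{thm:main}. Applying \eqref{eq:intrinsic} to semialgebraic embeddings, we see that its model $W_0$ is closed and semialgebraic of codimension $l$.

\begin{defi}
A \emph{barrier in degree $i$} is a nonempty set $U\subset\Cc^\infty(\D,\R^k)$, open for the $\Cc^{r+1}$ norm, such that every $f\in U$ satisfies
\[
Z_{W_0}(f)\cap\partial\D=\emptyset\qquad\text{and}\qquad b_i(Z_{W_0}(f))\ge1.
\]
\end{defi}

\begin{prop}\label{prop:barrier}
There is a barrier in degree $i$ for $i=0$ and for $0<i<m-l$.
\end{prop}

\begin{proof}
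Write $Z(f)=Z_{W_0}(f)$ and $n=m-l$. We glue two maps.

\emph{1. A map $f_0$ with $Z(f_0)=\emptyset$.} Since $W_0$ is closed and of positive codimension, the jet of some polynomial map $p$ avoids $W_0$ over a small closed ball in the interior of $\D$. Let $\theta$ be an affine bijection from $\D$ to that ball. Applying \eqref{eq:intrinsic} to an embedding $\varphi$ and to $\varphi\circ\theta$ gives $Z(p\circ\theta)=\theta^{-1}(Z(p))=\emptyset$. Put $f_0=p\circ\theta$.

\emph{2. A map $f_1$ with a stable piece of singularity.} Apply Lemma \ref{lem:smooth} to the part of $W_0$ over the interior of $\D$, and then Lemma \ref{lem:hit} to the resulting manifold. We obtain a map $f_1$ and an interior point $u_0\in Z(f_1)$ with the following properties. Near $j^r_{u_0}f_1$ the set $W_0$ is the zero set of a submersion $\Phi$ with values in $\R^l$, and $\Phi\circ j^rf_1$ is a submersion at $u_0$.

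Choose affine coordinates $(v,z)\in\R^n\times\R^l$ centered at $u_0$ such that $\partial_z(\Phi\circ j^rf_1)$ is invertible at $u_0$. Near $u_0$, the set $Z(f_1)$ is a graph over $v$. If $i=0$, let $\Sigma=\{0\}\subset\R^n$. If $0<i<n$, let $\Sigma$ be a small $i$-sphere centered at the origin of $\R^{i+1}\times\{0\}\subset\R^n$. Let $\Gamma$ be the part of the graph over $\Sigma$. By the implicit function theorem, if $f$ is $\Cc^{r+1}$-close to $f_1$ on a neighborhood of $\Gamma$, then $Z(f)$ contains the graph $\Gamma_f$ of a continuous map $\Sigma\to\R^l$.

\emph{3. Gluing.} If $i=0$, put $\Lambda=\partial\D$. Otherwise put $\Lambda=\partial\D\cup\pi^{-1}(0)$, where
\[
\pi\colon\D\to\R^{i+1},\qquad\pi(v,z)=(v_1,\dots,v_{i+1}).
\]
The compact sets $\Gamma$ and $\Lambda$ are disjoint. So a cutoff function gives a smooth map $f_*$ equal to $f_1$ near $\Gamma$ and to $f_0$ near $\Lambda$. As $W_0$ is closed, every $f$ in a small $\Cc^{r+1}$-neighborhood $U$ of $f_*$ satisfies
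\[
\Gamma_f\subset Z(f)\subset\D\setminus\Lambda.
\]
In particular $Z(f)$ is nonempty and misses $\partial\D$, which settles the case $i=0$. For $i>0$ the composition
\[
\Gamma_f\hookrightarrow Z(f)\xrightarrow{\ \pi\ }\R^{i+1}\setminus\{0\}
\]
maps $\Gamma_f$ homeomorphically onto a sphere centered at the origin. It is therefore nonzero on $H_i$, and $b_i(Z(f))\ge1$.
\end{proof}

\subsection{The extremal bound}
Gabrielov and Vorobjov \cite{GV} proved that a subset of $\R^m$ defined by any Boolean combination of sign conditions on $q$ polynomials of degree at most $\delta$ has total Betti number at most $C(m,q)\,\delta^m$.

\begin{proof}[Proof of Theorem \ref{thm:max}]
Cover $S^m$ by the images $O_\pm$ of the stereographic parametrizations $\sigma_\pm(u)=(2u,\pm(1-|u|^2))/(1+|u|^2)$, $u\in\R^m$. In each chart $W$ becomes a fixed semialgebraic set. Each derivative of $\psi\circ\sigma_\pm$ of order at most $r$ is a polynomial of degree $O(d)$ divided by $(1+|u|^2)^{d+r}$. Clear denominators, and note that $O_+\cap O_-$ is given by $|u|^2>0$. The intersections of $Z_W(\psi)$ with $O_+$, $O_-$ and $O_+\cap O_-$ are then defined in $\R^m$ by a bounded number of polynomials of degree $O(d)$. Each has total Betti number $O(d^m)$, and the Mayer--Vietoris sequence concludes the proof.
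\end{proof}

\section{Random singularities}\label{sec:random}

From now on $C$ denotes positive deterministic constants which do not depend on $d$.

\subsection{The rescaled Kostlan map}
For $R\in O(m+1)$ and $0<t\le1$, the map
\[
\varphi_{R,t}\colon\D\to S^m,\qquad\varphi_{R,t}(u)=\frac{R(1,tu)}{\sqrt{1+t^2|u|^2}},
\]
parametrizes a spherical cap of radius $\arctan t$. For $t=d^{-1/2}$ we call it a \emph{$d$-cap}. By comparing volumes, $S^m$ is covered by at most $Cd^{m/2}$ such caps, and it contains at least $C^{-1}d^{m/2}$ disjoint ones.

By orthogonal invariance, $\psi_d\circ\varphi_{R,d^{-1/2}}$ has the same law as
\begin{equation}\label{eq:Y}
Y_d(u)=w_d(u)\sum_{\beta\in\N^m}c_{d,\beta}\,\xi_\beta\,u^\beta,
\end{equation}
where the $\xi_\beta$ are independent standard Gaussian vectors in $\R^k$, the same for all $d$, and
\[
w_d(u)=\Big(1+\frac{|u|^2}{d}\Big)^{-d/2},\qquad c_{d,\beta}=\bigg(\frac1{\beta!}\prod_{0\le j<|\beta|}\Big(1-\frac jd\Big)\bigg)^{1/2}.
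\]
Define $Y_\infty$ by the same formula, with $w_\infty=e^{-|u|^2/2}$ and $c_{\infty,\beta}=(\beta!)^{-1/2}$. We have $0\le c_{d,\beta}\le c_{\infty,\beta}$ and $c_{d,\beta}\to c_{\infty,\beta}$, and $w_d\to w_\infty$ in every $\Cc^s(\D)$. So the sum of the $\Cc^s$ norms of the terms of \eqref{eq:Y} is at most $CK_s$, where
\[
K_s=1+\sum_\beta\frac{(1+|\beta|)^s}{\sqrt{\beta!}}\,|\xi_\beta|.
\]
By Minkowski's inequality, all moments of $K_s$ are finite. By dominated convergence, almost surely $Y_\infty$ is smooth and $Y_d\to Y_\infty$ in every $\Cc^s$ norm.

\begin{lemma}\label{lem:support}
If $U\subset\Cc^\infty(\D,\R^k)$ is nonempty and open for the $\Cc^{r+1}$ norm, then $\liminf_{d\to\infty}\P\{Y_d\in U\}>0$.
\end{lemma}

\begin{proof}
By Fatou's lemma the lower limit is at least $\P\{Y_\infty\in U\}$. Polynomials are dense, so $U$ contains a ball of some radius $2\varepsilon$ centered at $w_\infty p$, with $p$ a polynomial map. Cut the series of $Y_\infty$ at a degree larger than $\deg p$, and so large that the tail has norm less than $\varepsilon$ with positive probability. The initial part is independent of the tail, and it is within $\varepsilon$ of $w_\infty p$ with positive probability.
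\end{proof}

\subsection{Counting points}
Let $\Hs^N$ be the $N$-dimensional Hausdorff measure. We need two classical facts about semialgebraic sets $B\subset\R^p$ of dimension at most $N$.

The first is the area formula \cite[\S3.2]{Fe}. If $G$ is a smooth map from a neighborhood of $B$ to $\R^N$ and $\gamma\ge0$ is measurable, then
\[
\int_{\R^N}\#\big(B\cap G^{-1}(\xi)\big)\,\gamma(\xi)\,d\xi=\int_B\gamma(G)\,\Jac(G|_B)\,d\Hs^N.
\]

The second is that the part of $B$ in a ball of radius $\rho$ has $\Hs^N$-measure at most $C\rho^N$, with one constant $C$ for all members of a semialgebraic family of such sets \cite[Chapter 5]{YC}. This follows from the Cauchy--Crofton formula, because the finite intersections of these sets with affine subspaces have bounded cardinality.

\begin{prop}\label{prop:count}
Let $A\subset J^s$ be semialgebraic of codimension at least $m$. Then $\E\,\#Z_A(\psi_d)\le Cd^{m/2}$ for all $d\ge\max(s,1)$.
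\end{prop}

\begin{proof}
It suffices to bound by a constant the expected number of points in a $d$-cap. Write $J^s(\D,\R^k)=\D\times\R^N$, with coordinates $(u,y)$, and let $B$ be the pull-back of $A$ by $\varphi_{R,d^{-1/2}}$. We must bound $\E\,\#Z_B(Y_d)$.

The pull-backs of $A$ by the maps $\varphi_{R,t}$ have dimension at most $N$, and they form a semialgebraic family with parameters $(R,t)$. Summing the volume bound over dyadic ranges of $|y|$ gives
\begin{equation}\label{eq:volume}
\int_B(1+|y|)^{-N-1}\,d\Hs^N\le C,
\end{equation}
uniformly in $R$ and $d$.

The vector $\xi=(\xi_\beta)_{|\beta|\le s}\in\R^N$ has the standard Gaussian density $\gamma$. Separating the corresponding terms of \eqref{eq:Y} from the others, we write
\[
j^s_uY_d=\big(u,\;L_d(u)\xi+\tau_d(u)\big).
\]
Here $\tau_d$ is independent of $\xi$ and $\|\tau_d\|_{\Cc^1}\le CK$, where $K=K_{s+1}$. The matrix $L_d(u)$ is deterministic. It is invertible, also for $d=\infty$, because $w_d>0$, $c_{d,\beta}>0$ for $|\beta|\le s$, and a polynomial of degree at most $s$ is determined by its $s$-jet at $u$. Since $L_d\to L_\infty$ in $\Cc^1$, both $L_d$ and $L_d^{-1}$ are bounded in $\Cc^1$ uniformly in $d$.

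We solve for $\xi$ by setting
\[
G_d(u,y)=L_d(u)^{-1}\big(y-\tau_d(u)\big).
\]
The points of $Z_B(Y_d)$ correspond bijectively to those of $B\cap G_d^{-1}(\xi)$. Integrating first in $\xi$, the area formula gives
\begin{equation}\label{eq:area}
\E\,\#Z_B(Y_d)=\E\int_B\gamma(G_d)\,\Jac(G_d|_B)\,d\Hs^N.
\end{equation}
From the definition of $G_d$ we read off
\[
|G_d|+\|\nabla G_d\|\le C(K+|y|),\qquad K+|y|\le CK(1+|G_d|).
\]
The second inequality and the decay of $\gamma$ give $\gamma(G_d)(K+|y|)^{p}\le C_pK^{p}$ for every $p\ge0$. Taking $p=q+N+1$ and using \eqref{eq:volume}, we find
\begin{equation}\label{eq:moment}
\E\int_B\gamma(G_d)\,(K+|y|)^q\,d\Hs^N\le C'_q\,\E K^{q+N+1}<\infty
\end{equation}
for every $q\ge0$. The first inequality gives $\Jac(G_d|_B)\le C(K+|y|)^N$. So \eqref{eq:moment} with $q=N$ bounds \eqref{eq:area} by a constant.
\end{proof}

\subsection{The generalized square-root law}\label{sec:law}

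\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{1. The upper bound.} Let $W$ be any nonempty closed semialgebraic set. By Propositions \ref{prop:morse} and \ref{prop:count}, for $d\ge r+1$,
\[
\E\, b(Z_W(\psi_d))\le\E\, b(Z_{W'}(\psi_d))+Cd^{m/2},
\]
where $W'$ is closed, semialgebraic and of smaller dimension. Induction on the dimension, starting from the empty set, gives $\E\, b(Z_W(\psi_d))=O(d^{m/2})$.

\emph{2. The lower bound.} Let $U$ be a barrier in degree $i$, given by Proposition \ref{prop:barrier}. Let $\varphi_1,\dots,\varphi_\nu$ be the parametrizations of $\nu\ge C^{-1}d^{m/2}$ disjoint $d$-caps.

Suppose that $\psi_d\circ\varphi_j\in U$. By \eqref{eq:intrinsic}, the part of $Z_W(\psi_d)$ in the $j$-th cap has $b_i\ge1$. It misses the boundary of the cap, so it is both open and closed in $Z_W(\psi_d)$. The contributions of different caps therefore add up, and
\[
\E\, b_i(Z_W(\psi_d))\ge\sum_{j=1}^\nu\P\{\psi_d\circ\varphi_j\in U\}\ge C^{-1}d^{m/2}\,\P\{Y_d\in U\}.
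\]
By Lemma \ref{lem:support}, the last probability is bounded away from zero for large $d$.
\end{proof}

\section*{Appendix: The top Betti number and the leading term}

Let $W$ be as in Theorem \ref{thm:main}, and put $n=m-l$ and $Z_d=Z_W(\psi_d)$. Apply (T) to a partition of $W$ into manifolds. For $d\ge r$ we get $\dim Z_d\le n$ almost surely, so $b_i(Z_d)=0$ for $i>n$. Only the degree $i=n\ge1$ is left open by Theorem \ref{thm:main}.

If $W$ is a cooriented submanifold, then $Z_d$ is almost surely a closed orientable manifold. In this case $b_n=b_0$, and the square-root law holds in degree $n$ too. In general it can fail.

\begin{example}[A singularity without loops]\label{ex:top}
Let $m=2$, $k=3$, $r=1$, and define $W$ in local coordinates by
\[
f_1=0,\qquad\det(\mathrm{d}f_1,\mathrm{d}f_2)\cdot\det(\mathrm{d}f_1,\mathrm{d}f_3)\ge0.
\]
A change of coordinates multiplies the product by the square of a Jacobian. So $W$ is intrinsic, and it is closed and semialgebraic of codimension $1$. We claim that $b_1(Z_d)=0$ almost surely, for every $d\ge1$.

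Write $\psi_d=(f_1,f_2,f_3)$. By (T), its jet almost surely avoids the submanifolds
\[
\{f_1=0,\ \mathrm{d}f_1=0\},\qquad\{f_1=0,\ \mathrm{d}f_1\ne0,\ \mathrm{d}f_1\wedge\mathrm{d}f_2=\mathrm{d}f_1\wedge\mathrm{d}f_3=0\},
\]
which have codimension $3$. Then $\{f_1=0\}$ is a disjoint union of smooth circles, along which the derivatives $f_2'$ and $f_3'$ have no common zero. The set $Z_d$ is the part of these circles where $f_2'f_3'\ge0$. On $Z_d$ we have
\[
(f_2'+f_3')^2\ge(f_2')^2+(f_3')^2>0.
\]
Since $f_2+f_3$ has a critical point on each circle, no circle is contained in $Z_d$. Thus $Z_d$ is a finite disjoint union of arcs and points.
\end{example}

So the case $i=m-l$ of \cite[Corollary 20 and Theorem 29]{LS} needs a further hypothesis. The proof given there uses that $W$ is a closed cooriented submanifold, which in general is true only near a chosen jet. The next result shows that vanishing is the only way in which the law can fail. A conditional lower bound of the same kind appears in \cite{LMRS} for spin random fields.

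\begin{prop}\label{prop:top}
Either $b_n(Z_d)=0$ almost surely for every $d\ge r$, or $\E\, b_n(Z_d)=\Theta(d^{m/2})$.
\end{prop}

\begin{proof}
Here, and only here, we use a semialgebraic Whitney stratification of $W$ and Thom's isotopy lemma \cite[Part I, Chapter 1]{GM}. The form we need is this: if a smooth map on $\D$ is transverse to a closed Whitney stratified set and avoids it on $\partial\D$, then so does every smooth map sufficiently $\Cc^1$-close to it, and the two preimages are homeomorphic.

Suppose that the first alternative fails. By (T), some polynomial map $\psi$ has its jet transverse to all strata and satisfies $b_n(Z_W(\psi))\ge1$. The compact set $Z_W(\psi)$ has dimension less than $m$, so it misses a small cap. Hence it lies in the interior of an embedded disk $\varphi(\D)$. Pull the stratification back to $W_0$ by $\varphi$. By the isotopy lemma, a small $\Cc^{r+1}$-neighborhood of $\psi\circ\varphi$ is a barrier in degree $n$. The argument of Section \ref{sec:law} then gives the second alternative.
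\end{proof}

Finally, when $l=m$, formula \eqref{eq:area} gives the leading term found in \cite[Theorem 27]{LS}.

\begin{prop}
Let $W\subset J^r$ be intrinsic and semialgebraic of codimension $m$. Then
\[
\E\,\#Z_W(\psi_d)=C_Wd^{m/2}+O(d^{m/2-1}),\qquad C_W=\frac{\vol(S^m)}{\vol(\D)}\,\E\,\#Z_{W_0}(Y_\infty)>0.
\]
\end{prop}

\begin{proof}
Put $E_d=\E\,\#Z_{W_0}(Y_d)$. The expected counting measure of $Z_W(\psi_d)$ is finite and $O(m+1)$-invariant, hence proportional to the volume. It gives mass $E_d$ to a $d$-cap, whose volume is $\vol(\D)\,d^{-m/2}(1+O(1/d))$. It remains to show that $E_d=E_\infty+O(1/d)$ and that $E_\infty>0$.

Use \eqref{eq:area} with $s=r$ and $B=W_0$. Both \eqref{eq:area} and \eqref{eq:moment} hold for $d=\infty$ as well, and we may replace $K$ by the larger variable $K_{r+3}$. We have
\[
\|w_d-w_\infty\|_{\Cc^{r+1}}\le\frac Cd,\qquad0\le c_{\infty,\beta}-c_{d,\beta}\le\frac{|\beta|^2}{d}\,c_{\infty,\beta}.
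\]
So $G_d-G_\infty$ and its derivative are bounded by $C(K+|y|)/d$. Since $|e^{-a}-e^{-a'}|\le|a-a'|(e^{-a}+e^{-a'})$, the integrands of \eqref{eq:area} for $d$ and for $\infty$ differ by at most
\[
\frac Cd\,(K+|y|)^{N+2}\big(\gamma(G_d)+\gamma(G_\infty)\big).
\]
Now \eqref{eq:moment} gives $E_d=E_\infty+O(1/d)$.

By Lemmas \ref{lem:smooth} and \ref{lem:hit}, the jet of some map meets the smooth part of $W_0$ transversally over an interior point. So $Z_{W_0}(f)\ne\emptyset$ for all $f$ in a nonempty $\Cc^{r+1}$-open set, and Lemma \ref{lem:support} gives $E_\infty=\lim E_d>0$.
\end{proof}

\end{document}
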